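\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(\alph*)}}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\amcm}{\mathscr{AM}\text{-}\mathscr{CM}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[First passage locations from a prescribed level]{First passage locations from a prescribed level for diagonal, standard and honeycomb random walks}
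\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which distributions are first passage locations, from a prescribed starting level, of a planar lattice walk whose transition probabilities depend only on the level. For diagonal walks, Wszo{\l}a recently solved this problem with the starting level left free. We find optimal upper and lower bounds for the least starting level. They agree whenever no factor of the distribution is a deterministic shift; in general the least level can depend on the position of the poles of the generating function. For standard and honeycomb walks, where the problem was open, we give a necessary and sufficient condition at every level. It involves two measures attached to the distribution: honeycomb walks require that their moments be finite, and standard walks require that they be determined by their moments.
\end{abstract}

\maketitle

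\section{Introduction}

\subsection{Main results}

Consider a nearest-neighbour walk on $\Z$ with site-dependent probabilities, started at $y\geq1$, and let $\tau_0$ be its hitting time of $0$. Bondesson \cite{bondesson} showed that the possible laws of $(\tau_0-y)/2$ are the convolutions of a mixture of geometric laws with at most $\lfloor(y-1)/2\rfloor$ geometric laws. This describes the laws that occur at each individual starting point.

We look for descriptions of the same precision in two dimensions. Let $(X_n,Y_n)$ be a walk on $\Z^2$ started at $(0,y)$, with transition probabilities depending only on the level $Y_n$, and let $\tau_0$ be the hitting time of level $0$. We treat diagonal, honeycomb and standard walks, defined in Section~\ref{sec:rw}. For the first two we put
\[
 F_y(x)=\mathbb{E}^{(0,y)}\bigl[x^{(X(\tau_0)-y)/2}\ind_{\tau_0<\infty}\bigr],\qquad |x|=1,
\]
and for standard walks we use the exponent $X(\tau_0)$. A nonzero function $F$ is \emph{realised from level $y$} by a walk if $F=F_y$.

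A sequence $(g(k):k\in\Z)$ is $\amcm$ if $(g(k):k\geq0)$ and $(g(-k):k\geq0)$ are completely monotone. By a \emph{representation} of $F$ we mean a formula
\begin{equation}\label{eq:rep}
 F(x)=G(x)\prod_{k=1}^A\frac{1-q_k}{1-q_kx}\prod_{k=1}^B\frac{1-r_k}{1-r_kx^{-1}}\prod_{k=1}^C(1-\beta_k+\beta_kx^{-1}),
\end{equation}
where $q_k,r_k\in(0,1)$, $\beta_k\in(0,1]$, and $G$ is the generating function of an $\amcm$ sequence with $0<G(1)\leq1$. It is \emph{maximal} if multiplying $G$ by any one of the $A+B$ geometric factors destroys the $\amcm$ property. Every representation becomes maximal after finitely many such absorptions.

Wszo{\l}a proved in \cite{fpl} that first passage locations have representations. In \cite[Theorem~1.1]{char} he proved that $F$ is realised by a diagonal walk from \emph{some} level if and only if it has a representation with $B\leq C$, and that the level $2A+B+C+1$ then suffices. He also showed that standard and honeycomb walks impose further restrictions on $G$, and he asked for necessary and sufficient conditions \cite[Section~7]{char}. A converse theorem for planar diffusions, again with a free starting level, is due to Kwa\'snicki \cite{kwasnicki}.

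Our first result gives the optimal levels for diagonal walks. Let $D$ be the number of indices $k$ with $\beta_k<1$. The other $C-D$ two-point factors are the shifts $x^{-1}$.

\begin{theorem}\label{thm:diag}
Let \eqref{eq:rep} be a maximal representation of $F$, and put
\begin{align*}
 y_-&=\max\bigl\{C,\ A+C-D,\ 2\max\{A,B\}+1+\ind_{D<A=B}\bigr\},\\
 y_+&=\max\bigl\{C,\ A+C-D,\ 2\max\{A,B\}+1+(\min\{A,B\}-D)_+\bigr\}.
\end{align*}
\begin{enumerate}
\item If a diagonal walk realises $F$ from level $y$, then $B\leq C$ and $y\geq y_-$.
\item If $B\leq C$, then $F$ is realised by a diagonal walk from every level $y\geq y_+$.
\item For all $A$, $B$ and $\beta_1,\dots,\beta_C$ with $B\leq C$, each of $y_-$ and $y_+$ is the least starting level of some $F$ whose maximal representation has these data.
\end{enumerate}
In particular, if no $\beta_k$ equals $1$, then $F$ is realised from level $y$ if and only if
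\[
 B\leq C\leq y\qquad\text{and}\qquad A,B\leq\lfloor(y-1)/2\rfloor .
\]
\end{theorem}

The two bounds agree whenever $D\geq\min\{A,B\}$. For $A=B=C=D$, for instance, the least level is $2A+1$, while \cite{char} gives $4A+1$. When $y_-<y_+$ we have no closed formula for the least level. Proposition~\ref{prop:finite} gives an exact finite-dimensional criterion, and Example~\ref{ex:poles} shows that the answer depends on the values of $q_k$ and $r_k$.

For the other two lattices our answer is complete. If $G$ is the generating function of a summable $\amcm$ sequence $g$, there are unique finite measures $\nu_\pm$ on $(1,\infty)$ such that
\begin{equation}\label{eq:tails}
 \sum_{j\geq k}g(\pm j)=\int_{(1,\infty)}\xi^{-k}\,\nu_\pm(d\xi),\qquad k\geq1 .
\end{equation}
We call $G$ \emph{regular} if $\nu_+$ and $\nu_-$ have finite moments of all orders. We call $G$ \emph{determinate} if, in addition, each of them is the only measure on $\R$ with its moments.

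\begin{theorem}\label{thm:std}
A function $F$ is realised by a standard walk from level $y$ if and only if it has a representation in which $C=0$, $A,B\leq y-1$, and $G$ is determinate.
\end{theorem}

The function $G$ extends holomorphically to $\C\setminus[0,\infty)$ and has finite limits $G(0^-)$ and $G(-\infty)$ at the ends of the negative half-line. They enter the next statement.

\begin{theorem}\label{thm:honey}
A function $F$ is realised by a honeycomb walk from some level if and only if it has a representation in which $B\leq C$ and $G$ is regular.

It is realised from a given level $y$ if and only if it has a representation with regular $G$ and $C\leq\lceil y/2\rceil$, such that $\beta_1,\dots,\beta_C$ and $\lceil y/2\rceil-C$ zeros can be arranged in a sequence $(\gamma_k: k\text{ odd},\ 1\leq k\leq y)$ with the following properties:
\begin{enumerate}
\item among the $\gamma_k$ with $1<k<y$, at least $A$ are less than $1$ and at least $B$ are positive;
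\item if $y$ is odd, then $G(-\infty)=0$ implies $y>1$ and $\gamma_y<1$, and $G(0^-)=0$ implies $y>1$ and $\gamma_y>0$.
\end{enumerate}
\end{theorem}

We follow \cite{bondesson,char} in building the walk above and below a barrier separately, and \cite{fpl,char} in using continued fractions and their denominators. The link between birth-and-death processes and moment problems goes back to Karlin and McGregor \cite{km}. In the one-sided case, our determinacy condition corresponds to the classical description of the Friedrichs solution; see \cite{simon}. Our continued fractions are relatives of those in the strong Stieltjes moment problem \cite{jtw}, and Lemma~\ref{lem:orth} adapts the orthogonality relation of multipoint Pad\'e approximation \cite{gl}. Two steps go beyond these methods. For standard walks, a Wiener--Hopf factorisation separates the two tails. For honeycomb walks, a variational argument shows that the free parameters of the fraction can always be chosen so that it converges.

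\subsection{Organisation}
Section~\ref{sec:rw} introduces the walks. Sections~\ref{sec:amcm} and~\ref{sec:moments} collect facts on $\amcm$ sequences and on the moment problem. Continued fractions are studied in Section~\ref{sec:tools}. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains examples.

\section{Random walks}\label{sec:rw}

At level $n$, a walk chooses among four jumps with probabilities $p_{n,1},\dots,p_{n,4}$, some of which may vanish. For a \emph{diagonal} walk the jumps are $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$, and we put
\[
 u_n=p_{n,1}x+p_{n,2},\qquad d_n=p_{n,3}x^{-1}+p_{n,4},\qquad L_n=1 .
\]
As in \cite[Section~7]{char}, a \emph{honeycomb} walk is a diagonal walk with $p_{n,1}=0$ for odd $n$ and $p_{n,3}=0$ for even $n$. For a \emph{standard} walk the jumps are $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, and we put
\[
 u_n=p_{n,2},\qquad d_n=p_{n,4},\qquad L_n=1-p_{n,1}x-p_{n,3}x^{-1}.
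\]

Let $H_n$ be the generating function of the passage from level $n$ to level $n-1$, scaled like $F_1$. The Markov property gives $F_y=H_1\cdots H_y$ and, when $d_n\neq0$, $H_n=d_n/(L_n-u_nH_{n+1})$. In terms of $G_n=H_n/d_n$ and $w_n=u_nd_{n+1}$,
\begin{equation}\label{eq:walk}
 \frac1{G_n}=L_n-w_nG_{n+1},\qquad F_y=\prod_{n=1}^y d_nG_n .
\end{equation}
The coefficients of $G_n$ are the expected numbers of visits to the sites of level $n$ before level $n-1$ is reached. There is a \emph{barrier} at level $n$ if $u_n=0$; then $F_n$ does not depend on the higher levels.

Write $t_\gamma(x)=1-\gamma+\gamma x^{-1}$. In a diagonal walk, a nonzero $d_n$ equals $d_n(1)t_{\gamma_n}$ for some $\gamma_n\in[0,1]$, the \emph{parameter} of level $n$. A \emph{weight} is a Laurent polynomial $c_1x+c_0+c_{-1}x^{-1}$ with nonnegative coefficients. It has \emph{type} $\gamma$ if it equals $vt_\gamma$, where $v$ is a polynomial of degree at most one with nonnegative coefficients. Thus $w_n$ has type $\gamma_{n+1}$. A weight of type $\gamma$ can contain $x$ only if $\gamma<1$, and $x^{-1}$ only if $\gamma>0$. In a honeycomb walk, $w_n$ is constant for odd $n$.

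The highest power of $x$ and of $x^{-1}$ in a Laurent polynomial $V$ is denoted by $\deg_+V$ and $\deg_-V$, respectively.

\section{\texorpdfstring{$\amcm$}{AM-CM} sequences and their generating functions}\label{sec:amcm}

Let $\Omega=\C\setminus[0,\infty)$ and $\Xi=(0,\infty)\setminus\{1\}$. We write $\G$ for the class of generating functions of nonzero summable $\amcm$ sequences, with no bound on the mass. They extend holomorphically to $\Omega$.

\begin{theorem}\label{thm:G}
Let $G$ be holomorphic in $\Omega$, with $G(1):=\lim_{t\to0}G(e^{it})\in(0,\infty)$. Each of the following conditions is equivalent to $G\in\G$.
\begin{enumerate}
\item For some $\kappa\geq0$ and a finite measure $\nu=\nu_G$ on $\Xi$ with $\int\xi^{-1}d\nu\leq\kappa+\int d\nu$,
\begin{equation}\label{eq:nu}
 G(x)=\kappa+\int\frac{\xi-1}{\xi-x}\,\nu(d\xi).
\end{equation}
\item For some $c\in\R$ and $\ph=\ph_G$ with values in $[-1,0]$ on $(0,1)$ and in $[0,1]$ on $(1,\infty)$,
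\begin{equation}\label{eq:phi}
 G(x)=\exp\biggl(c+\int_0^\infty\Bigl(\frac1{s-x}-\frac s{s^2+1}\Bigr)\ph(s)\,ds\biggr).
\end{equation}
\item For some $a,b\geq0$ and a measure $\lambda=\lambda_G$ on $\Xi$ with $\int(1+\xi)^{-1}d\lambda<\infty$,
\begin{equation}\label{eq:lambda}
 \frac1{G(x)}=\frac1{G(1)}+a(1-x)+b(1-x^{-1})+\int\frac{1-x}{\xi-x}\,\lambda(d\xi).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are those of \cite[Theorem~3.1]{char}, which rests on \cite[Section~2.3]{kw}. In the notation used there, $\kappa=\mu_+\{0\}$, and $\nu$ is $s(1-s)^{-1}\mu_-(ds)$ on $(0,1)$ and the image of $(1-s)^{-1}\mu_+(ds)$ under $s\mapsto1/s$ on $(1,\infty)$. Condition (b) says that $1/((1-x)G(x))$ is a Pick function which is positive on $(-\infty,0)$. Such functions are exactly the nonzero functions $a+\int_{[0,\infty)}(\xi-x)^{-1}\lambda(d\xi)$ with $a\geq0$; see \cite[Chapter~7]{ssv}. The atom at $1$ has mass $1/G(1)$. Separating it and the atom $b$ at $0$ gives (c).
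\end{proof}

The measures and $\ph$ are recovered from $G$ by Stieltjes inversion. From \eqref{eq:nu},
\begin{equation}\label{eq:ends}
 G(1)-G(-\infty)=\int d\nu,\qquad G(1)-G(0^-)=\int\xi^{-1}d\nu .
\end{equation}
We also use the following direct consequences of \eqref{eq:nu} and \eqref{eq:lambda}. On $(-\infty,0)$ we have $c/(|x|+|x|^{-1})\leq G(x)\leq G(1)$ for some $c>0$. On the unit circle, $\re G>0$. The poles of $G$ are simple, and $G/G(1)$ is bounded on compact subsets of $\Omega$, uniformly in $G$.

For a measure $\sigma$ on $\Xi$, let $\sigma_+$ be its restriction to $(1,\infty)$, and let $\sigma_-$ be the image of $\xi^{-1}\sigma|_{(0,1)}$ under $\xi\mapsto1/\xi$. For $\sigma=\nu_G$ these are the measures in \eqref{eq:tails}. Passing from $G(x)$ to $G(1/x)$ interchanges $\nu_+$ with $\nu_-$, $\lambda_+$ with $\lambda_-$, and $a$ with $b$. This is what we mean by \emph{symmetry} below.

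\begin{lemma}\label{lem:closure}
Let $G,K\in\G$, and let $w$ be a weight with $w(1)K(1)<1/G(1)$. Then $\tilde G=(1/G-wK)^{-1}$ belongs to $\G$, and $\lambda_{\tilde G}=\lambda_G+w\nu_K$.
\end{lemma}

\begin{proof}
With $\nu=\nu_K$, formula \eqref{eq:nu} gives
\begin{align}
 K(1)-K(x)&=\int\frac{1-x}{\xi-x}\,d\nu,\label{eq:diff}\\
 K(1)-xK(x)&=K(-\infty)(1-x)+\int\frac{1-x}{\xi-x}\,\xi\,d\nu,\notag\\
 K(1)-x^{-1}K(x)&=K(0^-)(1-x^{-1})+\int\frac{1-x}{\xi-x}\,\xi^{-1}d\nu.\notag
\end{align}
Hence $1/G-wK$ has the form \eqref{eq:lambda}.
\end{proof}

\begin{lemma}\label{lem:regular}
For $G\in\G$ the following are equivalent: $G$ is regular; $G$ has asymptotic expansions to all orders in powers of $x^{-1}$ at $-\infty$ and in powers of $x$ at $0^-$; $\lambda_G$ has finite moments of all integer orders. In this case
\begin{equation}\label{eq:step}
 1/G=l-ax-bx^{-1}-K,
\end{equation}
where $l$ is a constant, and either $K=0$, or $K\in\G$ is regular, $\nu_K=\lambda_G$ and $K(0^-)K(-\infty)=0$. Moreover, $a>0$ if and only if $G(-\infty)=0$, and $b>0$ if and only if $G(0^-)=0$.
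\end{lemma}

\begin{proof}
The Stieltjes transform of a measure on $(0,\infty)$ has a full expansion at $-\infty$ exactly when the moments of positive order are finite: subtract the terms one at a time and use monotone convergence. The same holds at $0^-$ with negative orders. Apply this to \eqref{eq:nu} and \eqref{eq:lambda}. By the bounds on $G$ above, $G$ has such expansions if and only if $1/G$ has, with the leading terms $-ax$ and $-bx^{-1}$ allowed.

To get \eqref{eq:step}, write $\frac{1-x}{\xi-x}=1-\frac{\xi-1}{\xi-x}$ in \eqref{eq:lambda}, and define $K$ by \eqref{eq:nu} with $\nu=\lambda_G$ and the least admissible $\kappa$. The last claim holds because $K$ is bounded on $(-\infty,0)$.
\end{proof}

The next lemma is the Wiener--Hopf factorisation of $G$; compare \cite{rogers}.

\begin{lemma}\label{lem:wh}
For $G\in\G$ put
\[
 G^-(x)=\exp\int_0^1\Bigl(\frac1{s-x}-\frac1{s-1}\Bigr)\ph_G(s)\,ds,\qquad G^+=G/G^- .
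\]
Then $G^-$ is holomorphic off $[0,1]$, and $G^-(\xi)\geq G(-1)/G(1)$ for $\xi>1$. Moreover, $G^+\in\G$, $G^+(1)=G(1)$, and $\nu_{G^+}=(\nu_G)_+/G^-$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi},
\[
 \log\frac{|G(e^{it})|}{G(-1)}=\int_0^\infty\frac{s^2-1}{2s}\Bigl(\frac1{|s-e^{it}|^2}-\frac1{(s+1)^2}\Bigr)\ph(s)\,ds .
\]
The integrand is nonnegative and increases as $t\downarrow0$. Therefore
\[
 \int_0^1\frac{|\ph(s)|}{1-s}\,ds\leq\int_0^\infty\frac{2\ph(s)}{s^2-1}\,ds=\log\frac{G(1)}{G(-1)} .
\]
This shows that $G^-$ is well defined and gives its lower bound. By dominated convergence, $G^-(e^{it})\to1$ as $t\to0$. So $G^+$ satisfies \eqref{eq:phi} with $\ph\ind_{(1,\infty)}$, and $G^+(1)=G(1)$. It is holomorphic off $[1,\infty)$, and Stieltjes inversion on $(1,\infty)$ identifies its measure.
\end{proof}

We define $G^-$ for products of functions from $\G$ by the same formula. It is multiplicative, so the lower bound remains valid. Parts (a) and (b) of the next lemma are proved in \cite[Section~6.2]{char}; we recall the argument.

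\begin{lemma}\label{lem:unique}
\begin{enumerate}
\item All representations of $F$ have the same numbers $\beta_k$.
\item A maximal representation has the least possible $A$ and $B$.
\item Let $S_\theta(x)=(1-\theta)\bigl((1-\theta x)(1-\theta x^{-1})\bigr)^{-1/2}$, where $0<\theta<1$. If $G=S_\theta$ and all $q_k,r_k<\theta$ in \eqref{eq:rep}, then $F$ has no other representation.
\end{enumerate}
\end{lemma}

\begin{proof}
The negative zeros of $F$ determine the $\beta_k<1$. After these factors are removed, the winding number along the unit circle counts the $\beta_k=1$. Consequently, $F$ determines
\[
 \ph_F=\ph_G+\sum\ind_{(1/q_k,\infty)}-\sum\ind_{(0,r_k)} .
\]
If some representation has fewer than $A$ factors of the first kind, then $\ph_F\leq A$. Hence $\ph_G=0$ to the right of the largest $1/q_k$, and that factor can be absorbed. The case of $B$ is symmetric. In (c), $\ph_G=\frac12\ind_{(1/\theta,\infty)}-\frac12\ind_{(0,\theta)}$, so $\ph_F$ vanishes on $(\theta,1/\theta)$ and is not an integer elsewhere. This determines both sums.
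\end{proof}

\section{The moment problem}\label{sec:moments}

Let $\sigma$ be a measure on $\R$ with finite moments. We need two classical facts \cite[Chapters~1 and~2]{akhiezer}. If $\sigma$ is determinate, then $\inf\{\int p^2d\sigma:p(z)=1\}=\sigma\{z\}$ for real $z$, the infimum being over real polynomials. If $\sigma$ is indeterminate, then for every compact $Z\subset\C$ there is $c$ such that $\sup_Z|p|^2\leq c\int|p|^2d\sigma$ for all polynomials $p$. Part (c) below is known from the theory of the index of determinacy \cite{bd}.

\begin{lemma}\label{lem:det}
Let $\sigma$ be a measure on $(1,\infty)$ with finite moments.
\begin{enumerate}
\item $\sigma$ is determinate if and only if $\inf\{\int p^2d\sigma:p(1)=1\}=0$.
\item If $\sigma$ is determinate and $\sigma'\leq c\sigma$, then $\sigma'$ is determinate.
\item If $\sigma$ is determinate, and its support is finite or has an accumulation point in $\R$, then $\sigma+\tau$ is determinate for every finitely supported measure $\tau$.
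\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the facts above, and (c) is clear for finite support. Suppose that the support has an accumulation point and that $\sigma+\tau$ is indeterminate. By (a), there are polynomials with $\int p_n^2\,d(\sigma+\tau)=1$ and $\int p_n^2\,d\sigma\to0$. They are locally bounded in $\C$, so a subsequence converges to an entire function. This function vanishes on the support of $\sigma$, hence everywhere. Then $\int p_n^2\,d\tau\to0$ along the subsequence, a contradiction.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{Chains}
A \emph{chain} is a finite or infinite sequence $G_1,G_2,\ldots\in\G$ such that
\[
 1/G_n=L_n-w_nG_{n+1},\qquad L_n=l_n-a_nx-b_nx^{-1},
\]
where $a_n,b_n\geq0$ and the $w_n$ are weights. A finite chain ends with a zero weight. The \emph{continuants} $P_n$ are defined by
\[
 P_0=1,\qquad P_1=L_1,\qquad P_n=L_nP_{n-1}-w_{n-1}P_{n-2},
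\]
and $Q_n$ solves the same recurrence with $Q_0=0$, $Q_1=1$. Then $Q_n/P_n$ is the continued fraction for $G_1$ truncated by setting $w_n=0$. By Lemma~\ref{lem:closure} and backward induction, it belongs to $\G$ for $n\geq1$. We put
\[
 W_n=w_1\cdots w_n,\qquad \Gamma_n=P_nG_1\cdots G_{n+1},\qquad E_n=G_1-Q_n/P_n,\qquad e_n=E_n(1).
\]
These involve only $G_1,\dots,G_{n+1}$, and we also use them for such initial segments.

\begin{lemma}\label{lem:chain}
For $n\geq1$ the following hold.
\begin{enumerate}
\item $J_n=P_{n-1}/P_n$ belongs to $\G$, and $P_n=P_n(1)\Pi_n^+\Pi_n^-$, where $P_n(1)>0$,
\[
 \Pi_n^+(x)=\prod_{k=1}^{\deg_+P_n}\frac{1-q_kx}{1-q_k},\qquad \Pi_n^-(x)=\prod_{k=1}^{\deg_-P_n}\frac{1-r_kx^{-1}}{1-r_k},
\]
and $q_k,r_k\in(0,1)$. If $W_{n-1}\neq0$, the zeros of $P_n$ are simple.
\item $\Gamma_n\in\G$ and $1/\Gamma_n=1/G_{n+1}-w_nJ_n$.
\item $E_n=W_n\Gamma_n/P_n^2=W_nG_1\cdots G_{n+1}J_1\cdots J_n$.
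\end{enumerate}
\end{lemma}

\begin{proof}
Induction on $n$ gives
\begin{equation}\label{eq:continuant}
 \frac1{G_1\cdots G_n}=P_n-w_nP_{n-1}G_{n+1},\qquad P_nG_1-Q_n=W_nG_1\cdots G_{n+1}.
\end{equation}
The second identity is (c). The first one shows inductively that $P_n(1)>0$. Since $1/J_n=L_n-w_{n-1}J_{n-1}$, Lemma~\ref{lem:closure} gives $J_n\in\G$. Thus $P_n=1/(J_1\cdots J_n)$ has no zeros in $\Omega$ and has winding number zero along the unit circle, which yields the product formula. Nonzero weights are positive on $(0,\infty)$. So if $W_{n-1}\neq0$, the recurrence shows that $P_n$ and $P_{n-1}$ have no common zero, and the zeros of $P_n$ are the simple poles of $J_n$. Finally, (b) follows by dividing the first identity by $P_nG_{n+1}$ and applying Lemma~\ref{lem:closure}.
\end{proof}

The functions $E_n$ and $E_n-E_{n+1}=W_n/(P_nP_{n+1})$ have nonnegative coefficients. Hence $e_n$ decreases and $E_n$ converges uniformly on the unit circle. By Vitali's theorem, $E_n$ also converges locally uniformly in $\Omega$ to a function $E$. We say that the chain \emph{converges} if it is finite or $e_n\to0$. For an infinite chain this is equivalent to $E\equiv0$ in $\Omega$.

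\begin{lemma}\label{lem:orth}
Suppose that $G_1$ is regular and $W_n\neq0$. Write $\nu=\nu_{G_1}$, $\hat P_n=P_n/P_n(1)$ and $\hat W_n=W_n/W_n(1)$. Then $\nu_{\Gamma_n}=P_n^2W_n^{-1}\nu$. If $j\in\{0,1\}$, and $V$ is a real Laurent polynomial with $V(1)=1$ and $\deg_\pm V<\deg_\pm P_n$, then
\begin{equation}\label{eq:sandwich}
 \int\frac{\hat P_n^2}{\hat W_n}\,\xi^{-j}d\nu\leq e_n\leq\int\frac{V^2}{\hat W_n}\,\xi^{-j}d\nu .
\end{equation}
The first inequality does not require the existence of such a $V$.
\end{lemma}

\begin{proof}
Let $\deg_\pm V\leq\deg_\pm P_n$, and put $R=V\Gamma_n/P_n$ and $\rho=VP_n/W_n$. Then $R$ is holomorphic in $\Omega$ and bounded on $(-\infty,0)$, and $R=\rho G_1-VQ_n/W_n$. The measure $\rho\nu$ has finite moments of all integer orders. By \eqref{eq:nu}, the difference
\[
 R(x)-\int\frac{\xi-1}{\xi-x}\,\rho(\xi)\,\nu(d\xi)
\]
is a rational function without poles in $(0,\infty)$. It is holomorphic in $\Omega$ and bounded on $(-\infty,0)$, so it is constant.

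For $V=P_n$ this identifies $\nu_{\Gamma_n}$, and \eqref{eq:ends} gives the first inequality. If $\deg_\pm V<\deg_\pm P_n$, then $R(0^-)=R(-\infty)=0$, so $R(1)=\int\rho\,\xi^{-j}d\nu$ for $j=0,1$. For $V(1)=1$ this reads
\[
 e_n=\int V\hat P_n\hat W_n^{-1}\xi^{-j}d\nu .
\]
The Cauchy--Schwarz inequality and the first inequality now give the second.
\end{proof}

\subsection{Chains and walks}
A chain is \emph{standard} if its weights are constant. It is a \emph{honeycomb} chain if all $L_n$ are constant, every second weight is constant, and each of the other weights has a type. Both classes are preserved by symmetry.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item For a walk with $d_1\neq0$, the functions $G_n$ in \eqref{eq:walk}, taken as long as $d_n\neq0$, form a convergent chain. If $F_y\neq0$, then
\begin{equation}\label{eq:Fy}
 F_y=d_1\cdots d_y\,\Gamma_{y-1}/P_{y-1}.
\end{equation}
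\item Consider a convergent chain with $G_1(1)\leq1$. If it is standard, a standard walk realises $G_1$ from level $1$. If it is a honeycomb chain with $w_1$ constant, then for any $\gamma\in[0,1]$ and odd $y$ there is a honeycomb walk with $H_y=t_\gamma G_1$. If it is a honeycomb chain with $w_2$ constant, then for even $y$ there is a honeycomb walk with $H_y=G_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Killing the walk at level $n+1$ amounts to setting $w_n=0$. The resulting functions belong to $\G$ by Lemma~\ref{lem:closure}, because $L_k(1)-u_k(1)=d_k(1)>0$. Their coefficients increase to those of $G_k$ as $n\to\infty$, and pointwise limits preserve complete monotonicity. Formula \eqref{eq:Fy} restates \eqref{eq:walk}.

(b) Cut the chain at its first zero weight. Multiplying $G_2,G_3,\ldots$ by positive constants does not change $Q_n/P_n$. If $G_n(1)\leq1$, then $w_n(1)G_{n+1}(1)\leq L_n(1)-1$. So we can rescale successively to get $w_n(1)=L_n(1)-1$ and $G_{n+1}(1)\leq1$ whenever $w_n\neq0$.

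Write $w_n=v_nt_{\gamma_{n+1}}$, with $\gamma_{n+1}=0$ for constant weights, and let $\gamma_1$ be $\gamma$ or $0$ as appropriate. Give the $n$th level the data $d_n=t_{\gamma_n}/l_n$ and $u_n=v_n/l_n$, and the horizontal probabilities $a_n/l_n$ and $b_n/l_n$. These probabilities add up to one. At the end of a finite chain, assign any missing probability to the upward jump numbered $2$, and allow only that jump on all higher levels. The killed walks have generating functions $t_{\gamma_1}Q_n/P_n$, which converge to $t_{\gamma_1}G_1$. For honeycomb chains, place the first level at height $y$.
\end{proof}

\begin{lemma}\label{lem:degree}
In a standard or honeycomb chain, let $j_n$ be the number of $k\leq n$ such that $L_k$ or $w_k$ contains $x$. Then $\deg_+P_n\geq j_n-1$, and the symmetric bound holds for $\deg_-P_n$. If the chain comes from a walk, then $G_1$ is regular.
\end{lemma}

\begin{proof}
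In a honeycomb chain, a nonconstant $w_k$ is followed by a constant weight, so $G_{k+1}\geq1/l_{k+1}$ on $(-\infty,0)$. Hence, in both cases, $G_k=O(|x|^{-1})$ at $-\infty$ for every $k$ counted by $j_n$. Thus $\Gamma_n/P_n=O(|x|^{-j_n})$. As $1/\Gamma_n=O(|x|)$, the degree bound follows.

A finite chain has rational $G_1$, so consider an infinite one. By Lemma~\ref{lem:chain}(c), $E_n=O(|x|^{2-j_n})$ at $-\infty$. If $j_n\to\infty$, then $G_1$ is approximated by rational functions to every order, and so it has a full expansion at $-\infty$. If $j_n$ is bounded and the chain comes from a walk, then some $G_m$ is a power series in $x^{-1}$. Then $G_1$ is meromorphic at infinity and again has an expansion. The point $0^-$ is symmetric, and Lemma~\ref{lem:regular} applies.
\end{proof}

\subsection{The levels below a barrier}

\begin{lemma}\label{lem:lower}
Let $\gamma_1,\dots,\gamma_m\in[0,1]$, and let $w_k=v_kt_{\gamma_{k+1}}$, $1\leq k<m$, be weights of type $\gamma_{k+1}$. Suppose that the continuants with $L_k=1$ satisfy $P_k(1)>0$ for $k\leq m$. Then there is a diagonal walk with parameters $\gamma_k$, with $u_k$ a multiple of $v_k$ and a barrier at level $m$, such that $F_m=t_{\gamma_1}\cdots t_{\gamma_m}P_m(1)/P_m$.
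\end{lemma}

\begin{proof}
The numbers $P_k(1)$ are the leading minors of the symmetric tridiagonal matrix with unit diagonal and off-diagonal entries $\sqrt{w_k(1)}$. This matrix is therefore positive definite. The ratios of its consecutive trailing minors are positive numbers $g_k$ with
\[
 g_m=1,\qquad 1/g_k=1-w_k(1)g_{k+1},\qquad g_1\cdots g_m=1/P_m(1).
\]
Put $d_k=t_{\gamma_k}/g_k$, $u_k=g_{k+1}v_k$ and $u_m=0$. Then $u_k(1)+d_k(1)=1$ and $u_kd_{k+1}=w_k$. By \eqref{eq:walk} and \eqref{eq:continuant}, $F_m=d_1\cdots d_m/P_m$.
\end{proof}

When all $L_k=1$, the recurrence gives
\begin{equation}\label{eq:matching}
 P_m=\sum_M(-1)^{|M|}\prod_{k\in M}w_k,
\end{equation}
where $M$ runs over the subsets of $\{1,\dots,m-1\}$ without two consecutive elements. Zero weights cut the levels into \emph{blocks}, and $P_m$ is the product of the continuants of the blocks.

Two blocks will be used repeatedly. Let $q,r\in[0,1)$ and $\gamma\in[0,1]$, with $q=0$ if $\gamma=1$ and $r=0$ if $\gamma=0$. With the convention $0/0=0$, the two-level block with the weight
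\begin{equation}\label{eq:two}
 w=\kappa\Bigl(\frac{qx}{1-\gamma}+\frac r\gamma\Bigr)t_\gamma,\qquad \frac1\kappa=1+qr+\frac{q\gamma}{1-\gamma}+\frac{r(1-\gamma)}\gamma,
\end{equation}
has continuant $1-w=\kappa(1-qx)(1-rx^{-1})$. The three-level block with the weights
\begin{equation}\label{eq:three}
 \kappa qx\ \text{ and }\ \kappa rx^{-1},\qquad 1/\kappa=1+qr,
\end{equation}
of types $0$ and $1$, has continuant $\kappa(1-qx)(1-rx^{-1})$ as well. Both satisfy the positivity assumption of Lemma~\ref{lem:lower}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:diag}}

\begin{proposition}\label{prop:finite}
A diagonal walk realises $F$ from level $y$ if and only if
\[
 F=G\,t_{\gamma_1}\cdots t_{\gamma_y}\,P_{y-1}(1)/P_{y-1},
\]
where $G\in\G$, $G(1)\leq1$, $\gamma_y\in[0,1]$, and $\gamma_1,\dots,\gamma_{y-1}$ and $P_{y-1}$ are as in Lemma~\ref{lem:lower} with $m=y-1$.
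\end{proposition}

\begin{proof}
Necessity follows from \eqref{eq:Fy} and Lemma~\ref{lem:chain}. Conversely, the case $A=B=C=0$ of \cite[Theorem~1.1]{char} states that some diagonal walk realises $G$ from level $1$. Its first level has parameter $0$ by Lemma~\ref{lem:unique}(a). Replacing $d_1$ by $d_1t_{\gamma_y}$, we realise $t_{\gamma_y}G$. Now place this walk on top of the one from Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
\textit{Step 1.} We prove (a). Let $P=P_{y-1}$ be as in Proposition~\ref{prop:finite}. By Lemma~\ref{lem:unique}, the list $\gamma_1,\dots,\gamma_y$ consists of the $\beta_k$ and $y-C\geq0$ zeros, and $A\leq\deg_+P$, $B\leq\deg_-P$. By \eqref{eq:matching}, $\deg_\pm P\leq(y-1)/2$. Counting the weights that can contain $x$ or $x^{-1}$, we also get $\deg_+P\leq y-(C-D)$ and $\deg_-P\leq C$.

If $A=B$ and $y=2A+1$, the only set $M$ of size $A$ is $\{1,3,\dots,2A-1\}$. Each of the corresponding weights must contain both $x$ and $x^{-1}$, so $D\geq A$. This proves (a).

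\textit{Step 2.} We prove (b). Form a list of the $\beta_k$ and $y-C$ zeros, and let $h=\min\{A,B,D\}$. Choose $h$ entries in $(0,1)$, and use each in a block \eqref{eq:two} with one $q_k$ and one $r_k$.

Suppose that $h=\min\{A,B\}$. Then only one kind of factor remains. The list still has at least $A-h$ entries less than $1$, because $A\leq y-(C-D)$, and at least $B-h$ positive entries, because $B\leq C$. So each remaining factor gets its own block \eqref{eq:two}.

Otherwise $h=D$, and the same inequalities leave at least $A-h$ zeros and at least $B-h$ ones. We use $\min\{A,B\}-h$ blocks \eqref{eq:three}, and $|A-B|$ blocks \eqref{eq:two} with one factor each.

In both cases the blocks occupy
\[
 2\max\{A,B\}+(\min\{A,B\}-D)_+\leq y-1
\]
levels. Fill the other levels below $y$ with one-level blocks. A zero weight has every type, so the unused entries of the list can be assigned arbitrarily to level $y$ and to the lowest levels of the blocks. Proposition~\ref{prop:finite} now gives (b).

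\textit{Step 3.} We show that $y_+$ is attained. Take all $q_k$ equal to $q$, all $r_k$ equal to $r$, and $G=S_\theta$ with $\theta>q,r$. By Lemma~\ref{lem:unique}(c), in any realisation $P_{y-1}$ is a multiple of $(1-qx)^A(1-rx^{-1})^B$. The continuant of a block has simple zeros. So exactly $A$ blocks carry the zero $1/q$, and exactly $B$ carry the zero $r$. Let $s\leq\min\{A,B\}$ blocks carry both.

A block carrying a zero has at least two levels. A block carrying both has at least three, unless its only weight has a type in $(0,1)$. Hence
\[
 y-1\geq2(A+B-2s)+3s-\min\{s,D\}\geq2\max\{A,B\}+(\min\{A,B\}-D)_+ .
\]
Together with (a), this gives $y\geq y_+$.

\textit{Step 4.} We show that $y_-$ is attained. We may assume that $D<\min\{A,B\}$, since otherwise $y_-=y_+$. Take $y=y_-$ and build $D$ blocks \eqref{eq:two} as in Step~2, with arbitrary $q,r\in(0,1)$. Add one block whose weights alternate between $\varepsilon x$ and $\varepsilon x^{-1}$, with $\varepsilon$ small. It contains $\min\{A,B\}-D$ weights of each kind and, if $A\neq B$, one more weight of the kind in excess. For $A\neq B$, also add $|A-B|-1$ blocks \eqref{eq:two} with one factor of that kind each.

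These blocks occupy $2\max\{A,B\}+\ind_{A=B}\leq y-1$ levels. By \eqref{eq:matching}, $\deg_+P_{y-1}=A$ and $\deg_-P_{y-1}=B$. With $G=S_\theta$ and $\theta$ close to $1$, Proposition~\ref{prop:finite} gives a function realised from level $y_-$ whose only representation has the required data.

Finally, if no $\beta_k$ equals $1$ and $B\leq C$, then $D=C\geq B$. So $y_-=y_+=\max\{C,2\max\{A,B\}+1\}$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:std}}

\begin{proposition}\label{prop:std}
For $G\in\G$ with $G(1)\leq1$ the following are equivalent:
\begin{enumerate}
\item a standard walk realises $G$ from level $1$;
\item $G$ is determinate;
\item the measures $(\lambda_G)_\pm$ have finite moments and are determinate.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\nu=\nu_G$.

\textit{Step 1.} Assume (a). Up to a constant factor, $G$ is the first term of a convergent standard chain, and it is regular by Lemma~\ref{lem:degree}. If some weight vanishes, then $G$ is rational and $\nu$ has finite support. Otherwise, since $\Pi_n^-\geq1$ on $(1,\infty)$, Lemma~\ref{lem:orth} gives
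\[
 \int(\Pi_n^+)^2d\nu_+\leq\int\hat P_n^2\,d\nu\leq e_n\to0 .
\]
So $\nu_+$ is determinate by Lemma~\ref{lem:det}(a), and $\nu_-$ is determinate by symmetry. Thus (b) holds.

\textit{Step 2.} Assume (b). Iterating \eqref{eq:step}, we obtain a standard chain with $G_1=G$ and $a_n+b_n>0$ for $n\geq2$. By Lemma~\ref{lem:walk}, it is enough to show that this chain converges. Suppose that it does not. Then it is infinite, and by symmetry we may assume that $a_n>0$ infinitely often. So $\deg_+P_n\to\infty$ by Lemma~\ref{lem:degree}.

The functions $E_n$ have no zeros in $\Omega$, and $E\not\equiv0$. By Hurwitz's theorem, $E(-1)>0$. In the next step we prove that every real polynomial $p$ with $p(1)=1$ and $\deg p<\deg_+P_n$ satisfies
\begin{equation}\label{eq:christoffel}
 \int p^2d\nu_+\geq E_n(-1).
\end{equation}
Letting $n\to\infty$, we then contradict Lemma~\ref{lem:det}(a).

\textit{Step 3.} Put $\Gamma=\hat P_n^2E_n$. This is a constant multiple of $\Gamma_n$, with $\Gamma(1)=e_n$ and $\nu_\Gamma=\hat P_n^2\nu$. By Lemma~\ref{lem:chain}(c), $E_n$ is a product of functions from $\G$. Since $(1/P_n)^-=1/\Pi_n^-$, we have $\Gamma^-=(\Pi_n^-)^2E_n^-$. By Lemma~\ref{lem:wh}, the measure $\sigma$ of $\Gamma^+$ has mass at most $e_n$, and
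\begin{equation}\label{eq:sigma}
 \sigma=\frac{(\Pi_n^+)^2}{E_n^-}\,\nu_+\leq\frac{e_n}{E_n(-1)}\,(\Pi_n^+)^2\nu_+ .
\end{equation}

Let $\zeta$ be a zero of $\Pi_n^+$. We have $\Gamma=\hat P_n^2G-\hat P_nQ_n/P_n(1)$ and $G(\zeta+i\varepsilon)=O(1/\varepsilon)$. Therefore $\Gamma^+(\zeta+i\varepsilon)\to0$ as $\varepsilon\downarrow0$. Apply \eqref{eq:diff} to $\Gamma^+$ and pass to the limit, which \eqref{eq:sigma} justifies. We get
\[
 \int\frac{\sigma(d\xi)}{\xi-\zeta}=\frac{e_n}{1-\zeta}.
\]
The zeros of $\Pi_n^+$ are simple, so a partial fraction expansion gives $\int(p/\Pi_n^+)\,d\sigma=e_n$. By the Cauchy--Schwarz inequality and \eqref{eq:sigma},
\[
 e_n^2\leq e_n\int\frac{p^2}{(\Pi_n^+)^2}\,d\sigma\leq\frac{e_n^2}{E_n(-1)}\int p^2d\nu_+ .
\]
This is \eqref{eq:christoffel}, and (a) follows.

\textit{Step 4.} Under (a), $\lambda_G$ is zero or a multiple of $\nu_{H_2}$, by Lemma~\ref{lem:closure}. Step~1, applied to the walk shifted by one level, gives (c). Under (c), the function $K$ in \eqref{eq:step} is zero or determinate. In the latter case it begins a convergent standard chain, by Steps~2 and~3. Prefixing \eqref{eq:step} gives such a chain for $G$, and (a) follows.
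\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:std}]
\textit{Sufficiency.} Realise $G$ on the levels $n\geq y$ by Proposition~\ref{prop:std}. For $q,r\in[0,1)$, a level with
\[
 (p_{n,1},p_{n,2},p_{n,3},p_{n,4})=\frac{(q,\,0,\,r,\,(1-q)(1-r))}{1+qr}
\]
has $H_n=(1-q)(1-r)/((1-qx)(1-rx^{-1}))$. Use $y-1$ such levels.

\textit{Necessity.} For $y=1$ this is Lemma~\ref{lem:walk}(a) and Proposition~\ref{prop:std}, so let $y>1$. By \eqref{eq:Fy}, $F$ is a multiple of $\Gamma/P$, where $\Gamma=\Gamma_{y-1}$, $P=P_{y-1}$ and $\deg_\pm P\leq y-1$. Lemmas~\ref{lem:chain}(b) and~\ref{lem:closure} give $\lambda_\Gamma=\sigma+\tau$, where $\sigma=\lambda_{G_y}$ and $\tau$ is supported on the zeros of $P$. The measures $\sigma_\pm$ are determinate by Proposition~\ref{prop:std}. The atoms of $\tau$ may destroy determinacy, so we modify the factorisation.

If the support of $\sigma_+$ is finite or has an accumulation point in $\R$, put $R_+=1$. Then $(\sigma+\tau)_+$ is determinate by Lemma~\ref{lem:det}(c).

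Otherwise $\Gamma$ is meromorphic off $[0,1]$, and its zeros there are the infinitely many atoms of $\lambda_\Gamma$. On $(1,\infty)$, the function $\ph_\Gamma$ takes only the values $0$ and $1$; it drops at the zeros of $\Gamma$ and rises at its poles. For each common zero $\zeta>1$ of $\Gamma$ and $P$, let $\zeta'$ be the next pole of $\Gamma$, and put
\[
 R_+(x)=\prod_\zeta\frac{\zeta'-x}{\zeta-x}.
\]
Multiplication by $R_+$ changes $\ph_\Gamma$ from $0$ to $1$ on the disjoint intervals $(\zeta,\zeta')$, and nowhere else.

Define $R_-$ symmetrically, and let $R=R_+R_-$. Then $\Gamma R\in\G$, and $PR$ is a Laurent polynomial of the same form and degrees as $P$. So $F$ has a representation with $C=0$ and $A,B\leq y-1$, in which $G$ is a multiple of $\Gamma R$. By Stieltjes inversion, $\lambda_{\Gamma R}=\lambda_\Gamma/R$; no atom appears at $\zeta'$, since $1/\Gamma$ vanishes there.

The function $1/R$ is bounded on the support of $\lambda_\Gamma$. Hence $(\lambda_G)_+\leq c(\sigma+\tau)_+$ in the first case. In the second case $1/R$ vanishes at the atoms of $\tau_+$, so $(\lambda_G)_+\leq c\sigma_+$. Thus $(\lambda_G)_+$ is determinate, and by symmetry so is $(\lambda_G)_-$. By Proposition~\ref{prop:std}, $G$ is determinate.
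\end{proof}

\subsection{Proof of Theorem~\ref{thm:honey}}

A \emph{state} is a regular $G\in\G$ with $G(0^-)>0$ and $G(-\infty)>0$. For a state, \eqref{eq:step} reads $1/G=l-K$. If $K=0$, the state is \emph{terminal}. Otherwise, let $a,b,\lambda$ be the data of $K$ in \eqref{eq:lambda}; then $a+b>0$. We call the state \emph{positive} if $b=0$, \emph{negative} if $a=0$, and \emph{balanced} if $a,b>0$. Since $K=l-1/G$, these cases correspond to $G(0^-)-G(-\infty)$ being positive, negative and zero.

A \emph{move} consists of the identity $1/G=l-K$ followed by an identity $1/K=l'-wG'$, where $G'$ is a state. We allow the following moves.

For a positive state and $\alpha>0$, formula \eqref{eq:lambda} gives
\begin{equation}\label{eq:move}
 \frac1{K(x)}=\frac1{K(-\alpha)}-(x+\alpha)G^\alpha(x),\qquad G^\alpha(x)=a+\int\frac{\xi-1}{\xi-x}\,\frac{\lambda(d\xi)}{\xi+\alpha}.
\end{equation}
Here $G^\alpha(-\infty)=a$ and $G^\alpha(0^-)=a+m(\alpha)$, where
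\[
 m(\alpha)=\int(1-\xi^{-1})\,\frac{\lambda(d\xi)}{\xi+\alpha}.
\]
So \eqref{eq:move} is a move whenever $m(\alpha)>-a$, in particular for all large $\alpha$. For a negative state we use the symmetric moves, with weights $x^{-1}+\alpha$.

For a balanced state, $1/K(x)=1/K(-1)-(x+1)M(x)$, where
\[
 M(x)=a+\frac bx+\int\frac{\xi-1}{\xi-x}\,\frac{\lambda(d\xi)}{\xi+1}.
\]
Since $M(-\infty)=a>0$ and $M(0^-)=-\infty$, the function $M$ has a zero $-\alpha<0$. Subtracting $M(-\alpha)=0$, we find that
\[
 G'(x):=\frac{xM(x)}{x+\alpha}=a+\int\frac{\xi-1}{\xi-x}\,\frac{\xi\,\lambda(d\xi)}{(\xi+1)(\xi+\alpha)},
\]
and $G'(0^-)=b/\alpha>0$. So $G'$ is a state, and we have a move with $w=(x+1)(1+\alpha x^{-1})$.

Every nonterminal state has a move, and sequences of moves produce honeycomb chains. We call a move \emph{pinned} if $w(-1)=0$. A state is \emph{trapped} if no finite sequence of moves from it, including the empty one, reaches a terminal state or contains a pinned move. States reached from a trapped state are trapped.

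\begin{lemma}\label{lem:trapped}
If $G$ is trapped and $\varepsilon>0$, then some finite sequence of moves from $G$ gives $e_n<\varepsilon$.
\end{lemma}

\begin{proof}
\textit{Step 1.} We show that positive and negative states alternate. A trapped state is not balanced, because the move from a balanced state is pinned. Suppose that it is positive. If $m(1)\geq0$, then $\alpha=1$ gives a pinned move. If $m(\alpha)=0$ for some $\alpha$, then $G^\alpha$ is balanced or terminal. Both are excluded, so $m<0$ everywhere by continuity. Thus every move leads to a negative state. The other case is symmetric.

\textit{Step 2.} For a measure $\sigma$ on $\Xi$ with finite moments of all integer orders, let
\[
 \Lambda(\sigma)=\inf\Bigl\{\int V^2d\sigma: V\text{ a real Laurent polynomial},\ V(1)=1\Bigr\}.
\]
Consider any trapped state, with measure $\nu$, and put $\Lambda_*=\min\{\Lambda(\nu),\Lambda(\xi^{-1}\nu)\}$. Make $2k$ moves, each with $\alpha\geq1/\eta$, and let $n=4k$. By Step~1 and Lemma~\ref{lem:degree}, $k-1\leq\deg_\pm P_n\leq n$. On $(0,\infty)$ we have
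\[
 (1+\eta)^{-n}\leq\hat W_n\leq(\xi+\xi^{-1})^n,\qquad \hat W_n\to1\ \text{ as }\eta\to0 .
\]
Given $\delta>0$, choose $V$ that attains $\Lambda_*$ up to $\delta$, and then fix $k$ with $k-1>\deg_\pm V$. The second inequality in \eqref{eq:sandwich} gives
\begin{equation}\label{eq:small}
 \limsup_{\eta\to0}e_n\leq\Lambda_*+\delta .
\end{equation}

Suppose that $\Lambda_*>0$. Then $\nu$ has infinite support. By the first inequality in \eqref{eq:sandwich}, the integrals $\int\hat P_n^2(\xi+\xi^{-1})^{-n}d\nu$ stay bounded as $\eta\to0$. So the $\hat P_n$ are bounded in a finite-dimensional space and have a limit point $U_\delta$, with $U_\delta(1)=1$. By Fatou's lemma, \eqref{eq:sandwich} and \eqref{eq:small},
\[
 \int U_\delta^2\,\xi^{-j}d\nu\leq\Lambda_*+\delta\qquad\text{for both }j=0\text{ and }j=1.
\]
Hence $\Lambda(\nu)=\Lambda(\xi^{-1}\nu)$, and the two infima have a common minimising sequence.

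\textit{Step 3.} By symmetry, assume that $G$ is positive. For large $\alpha$ the state $G^\alpha$ is trapped, and its measure is $\nu^\alpha=\lambda/(\xi+\alpha)$. Suppose that $\Lambda_*=0$ for one of these states. By \eqref{eq:small}, the error for $G^\alpha$ can be made arbitrarily small. The error for $G$ tends to zero with it, and the lemma follows.

It remains to rule out that, for all large $\alpha$,
\[
 f(\alpha):=\Lambda(\nu^\alpha)=\Lambda(\xi^{-1}\nu^\alpha)>0 .
\]
The function $f$ is monotone, so it is differentiable at some large $\alpha$. By the parallelogram law, the common minimising sequence for this $\alpha$ converges in $L^2((1+\xi^{-1})\nu^\alpha)$ to some $U$. The measures $\nu^{\alpha'}$ and $\nu^\alpha$ are comparable, so for $\alpha'$ near $\alpha$,
\[
 f(\alpha')\leq\int U^2\xi^{-j}\,\frac{\lambda(d\xi)}{\xi+\alpha'},\qquad j=0,1,
\]
with equality at $\alpha'=\alpha$. Both right-hand sides therefore have the value $f(\alpha)$ and the derivative $f'(\alpha)$ at $\alpha$. Subtracting them, we get
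\[
 \int U^2\,\frac{\xi-1}{\xi(\xi+\alpha)}\,d\lambda=0,\qquad\int U^2\,\frac{\xi-1}{\xi(\xi+\alpha)^2}\,d\lambda=0 .
\]
The first integral minus $1+\alpha$ times the second is $\int U^2(\xi-1)^2\xi^{-1}(\xi+\alpha)^{-2}d\lambda$. Since $\lambda$ has no mass at $1$, we obtain $U=0$ almost everywhere. So $f(\alpha)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:honey}
Every state begins a convergent honeycomb chain with $w_1$ constant. Every regular $G\in\G$ begins a convergent honeycomb chain with $w_2$ constant.
\end{proposition}

\begin{proof}
Start from a state and proceed in rounds. If the current state is not trapped, make moves until a terminal state is reached or a pinned move is made. If it is trapped in round $k$, use Lemma~\ref{lem:trapped} to extend the chain so that the error for the initial state is less than $1/k$.

If the process stops, the chain is finite. If it reaches a trapped state, then $e_n\to0$. Otherwise there are infinitely many pinned moves. By Lemma~\ref{lem:chain}(c), the order of the zero of $E_n$ at $-1$ then tends to infinity. Hence $E\equiv0$, and the chain converges in this case too.

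Now let $G$ be regular. If $G(0^-)G(-\infty)=0$, apply the second half of a move with $K=G$, and continue from the resulting state. Otherwise write $1/G=(l+1)-(K+1)$, and continue from the state $K+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:honey}]
\textit{Necessity at level $y$.} Use the representation given by \eqref{eq:Fy}, with $G$ a multiple of $\Gamma_{y-1}$, and let $\gamma_k$ be the parameters of the odd levels. The function $G_y$ is regular by Lemma~\ref{lem:degree}. The measures $\lambda_{\Gamma_{y-1}}$ and $\lambda_{G_y}$ differ by finitely many atoms, so $G$ is regular. The nonconstant weights in $P_{y-1}$ are among the $w_{k-1}$ with $k$ odd and $1<k<y$. Thus \eqref{eq:matching} gives (a).

If $y$ is odd, then $w_y$ is constant and $1/G_y$ is bounded on $(-\infty,0)$. For $y=1$ this gives (b). For $y>1$, Lemma~\ref{lem:chain}(b) shows that $G(-\infty)=0$ is possible only if $w_{y-1}$ contains $x$, and $G(0^-)=0$ only if it contains $x^{-1}$. This is (b).

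\textit{Sufficiency at level $y$.} By (a), we can distribute the geometric factors among blocks \eqref{eq:two} on the levels $k-1,k$, where $k$ is odd and $1<k<y$. Let level $1$ be a block on its own, and give the even levels the parameter $0$. For $y>1$, Lemma~\ref{lem:lower} then produces a honeycomb walk with a barrier at the largest odd level below $y$. It realises all factors except $G$ and, for odd $y$, $t_{\gamma_y}$. If $y$ is even or $y=1$, we finish with Proposition~\ref{prop:honey} and Lemma~\ref{lem:walk}(b).

Let $y>1$ be odd, so that the barrier is at $y-2$. Expand $1/G$ as in \eqref{eq:step}. By (b), there is a weight $w=vt_{\gamma_y}$ whose coefficients of $x$ and $x^{-1}$ are $a$ and $b$. After changing $l$, we have $1/G=l-w-K$. Put $c=1+w(1)$. Since $G(1)\leq1$, we have $K(1)\leq l-c$. Define
\[
 d_{y-1}=\frac1c,\qquad u_{y-1}=\frac vc,\qquad d_y=\frac cl\,t_{\gamma_y},\qquad u_y=\frac{l-c}l .
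\]
The level $y+1$ is even, so by Proposition~\ref{prop:honey} and Lemma~\ref{lem:walk}(b) we can arrange $H_{y+1}=K/(l-c)$. If $K=0$, we allow only upward jumps above level $y$. Then
\[
 H_{y-1}H_y=\frac{d_{y-1}d_y}{1-u_{y-1}d_y-u_yH_{y+1}}=t_{\gamma_y}G,
\]
as required.

Finally, (a) implies $B\leq C$. Conversely, if $B\leq C$, then (a) holds for all large even $y$, with $\gamma_1=0$. This proves the first assertion of the theorem.
\end{proof}

\section{Discussion and examples}\label{sec:examples}

The first example shows what happens between the two bounds of Theorem~\ref{thm:diag}.

\begin{example}\label{ex:poles}
Take $G=S_\theta$, $A=2$, $B=C=1$ and $\beta_1=1$ in \eqref{eq:rep}, with $q_1,q_2,r<\theta$. Then $y_-=5$ and $y_+=6$. We claim that the least level is $5$ if and only if
\begin{equation}\label{eq:gap}
 \bigl|q_1^{-1/2}-q_2^{-1/2}\bigr|\geq r^{1/2}.
\end{equation}
By Proposition~\ref{prop:finite} and Lemma~\ref{lem:unique}(c), level $5$ requires that $P_4=(1-w_1)(1-w_3)-w_2$ be a positive multiple of
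\[
 (1-q_1x)(1-q_2x)(1-rx^{-1})=T(x)-rx^{-1},
\]
where $T(x)=q_1q_2x^2-(q_1+q_2+rq_1q_2)x+1+r(q_1+q_2)$. The weights $w_1$ and $w_3$ must contain $x$, so they have type $0$, and $w_2$ has type $1$. Hence $T$ plus a nonnegative constant has real zeros, and therefore so does $T$. The discriminant of $T$ is $(q_1+q_2-rq_1q_2)^2-4q_1q_2$, which is nonnegative exactly when \eqref{eq:gap} holds.

Conversely, under \eqref{eq:gap} the zeros of $T$ are real. Their product exceeds $1$ and $T(1)>r$, so both exceed $1$. Thus $T(x)=T(0)(1-c_1x)(1-c_3x)$ with $c_1,c_3\in(0,1)$. The weights $c_1x$, $rx^{-1}/T(0)$ and $c_3x$ satisfy the assumptions of Lemma~\ref{lem:lower}.
\end{example}

The three lattices admit strictly nested classes of $\amcm$ factors.

\begin{example}
For $F(x)=(2-x)^{-1/2}$ we have $\ph_F=\frac12\ind_{(2,\infty)}$, so the only representation is $F=G$. This function has no expansion in powers of $x^{-1}$, so it is not regular. Theorems~\ref{thm:std} and~\ref{thm:honey} thus recover the counterexamples of \cite[Section~7]{char}.

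Next, let
\[
 F(x)=\frac1{24}\int_1^\infty\frac{\xi-1}{\xi-x}\exp\bigl(-(\xi-1)^{1/4}\bigr)\,d\xi .
\]
Here $0<\ph_F<1$ on $(1,\infty)$ and $\ph_F=0$ on $(0,1)$, so again $F=G$ is the only representation. It is regular. It is not determinate, by Stieltjes' identity $\int_0^\infty t^ke^{-t^{1/4}}\sin(t^{1/4})\,dt=0$ for $k=0,1,\ldots$ Hence a honeycomb walk realises $F$ from level $2$, while no standard walk realises it from any level.

On the other hand, $G$ is determinate whenever $\int e^{\varepsilon\xi}\,\nu_\pm(d\xi)<\infty$ for some $\varepsilon>0$. This covers all $G\in\G$ that are holomorphic at $0$ and at infinity.
\end{example}

\begin{remark}
The bound $y-1$ in Theorem~\ref{thm:std} cannot be lowered. The standard walk that jumps right with probability $q$ and down otherwise has $F_y=((1-q)/(1-qx))^y$. Since $G$ has only simple poles, every representation has $A\geq y-1$. The smaller bound $\lfloor y/2\rfloor$, stated in Theorem~1.2 of the preprint version of \cite{fpl}, should therefore be replaced by $y-1$. We have not used that theorem.
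\end{remark}

\end{document}
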